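\documentclass{llncs}
\usepackage{amssymb,mathtools}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Independent Sets in AT-free Graphs\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A graph is asteroidal triple free (AT-free) if every independent triple contains a vertex whose neighbourhood separates the other two. We show that a maximum weight independent set of an AT-free graph with $n$ vertices and $m$ edges can be found deterministically in $\Oh(n+m\log n)$ time. The best previous bound was cubic in $n$. The result rests on a new AT-free order for prime graphs, in which the components of $G-N[v]$ consist of $\Oh(\deg v)$ intervals for every vertex $v$. We compute this order, together with all of these components, in $\Oh(m\log n)$ time. This answers a question of Beisegel on the use of AT-free orders in optimisation. Furthermore, we recognise AT-free graphs in $\Oh(n+m^{1.41})$ time, which is subquadratic for sparse graphs.
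\end{abstract}

\section{Introduction}

Lekkerkerker and Boland~\cite{LB} proved in 1962 that the interval graphs are exactly the chordal graphs without an \emph{asteroidal triple}, i.e., without three independent vertices any two of which are joined by a path that misses the neighbourhood of the third. The graphs without such a triple, the AT-free graphs, include the interval, permutation and cocomparability graphs. Since the work of Corneil, Olariu and Stewart~\cite{COS97,COS99}, much of their study has aimed at finding the linear structure that they share with these subclasses, and at using it in algorithms.

For cocomparability graphs this has been very successful. A characterising vertex order can be found in linear time~\cite{MS}, and it yields a maximum weight independent set in linear time~\cite{KM}, although no comparably fast recognition algorithm is known. For AT-free graphs the gap is large. Broersma, Kloks, Kratsch and M\"uller~\cite{BKKM} solved the independent set problem in $\Oh(n^4)$ time, and the best bound known to us is cubic in the worst case~\cite{K99}. These algorithms start from the components of $G-N[v]$ for all vertices $v$. Written out, this information has quadratic size even for a path. The fastest algorithm for computing it in general graphs is a recent one by Nogler, Totschnig and Vassilevska Williams~\cite{NTV}. It takes $\tilde\Oh(n^\omega)$ time, where $\omega<2.372$ is the exponent of matrix multiplication.

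Corneil and Stacho~\cite{CS} characterised AT-free graphs by a vertex order, called an AT-free order, and Beisegel~\cite{B} showed that it can be chosen to be a BFS order. Beisegel pointed out that no optimisation algorithm was known to profit from these orders. He named the independent set problem as a likely candidate and suggested the following goal.

\begin{question}[cf.~\cite{B}]
Can AT-free orders be used to find a maximum independent set of an AT-free graph in time close to linear, without solving recognition first?
\end{question}

We will show that they can, also in the weighted case: the problem is solvable in $\Oh(n+m\log n)$ time (Theorem~\ref{thm:mwis}). Modular decomposition reduces it to prime graphs. For these we construct an AT-free order in which every non-neighbourhood $V\setminus N[v]$ splits into $\Oh(\deg v)$ intervals, each within a single component of $G-N[v]$ (Theorem~\ref{thm:intervals}). Thus the components of all vertices have a description of linear size, and we compute it in $\Oh(m\log n)$ time (Theorem~\ref{thm:time}).

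These algorithms rely on the promise that the input is AT-free. As with comparability graphs, checking the promise is the expensive part. Recognition has been studied in~\cite{K04,KS,NTV}. It takes $\tilde\Oh(n^\omega)$ time~\cite{NTV}, but to our knowledge no subquadratic bound was known even for $m=\Oh(n)$. Our description of the components gives an $\Oh(n+m^{1.41})$ time recognition algorithm (Theorem~\ref{thm:rec}).

Several ingredients have predecessors. The recursion over components is due to~\cite{BKKM}, and our way of maximising over non-neighbours follows~\cite{KM}. The LexComp order of~\cite{CS} also sorts vertices by their components, whereas our order is built while the components are being discovered. Our sweeps are a variant of the searches from admissible vertices in~\cite{COS99}.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple graph with $n$ vertices and $m$ edges. We write $N(v)$ and $N[v]$ for the open and closed neighbourhood of a vertex, and $N(K)$ for the set of vertices outside $K\subseteq V$ with a neighbour in $K$. Vertices have weights $w(v)\geq 0$, as vertices of negative weight can be deleted. The largest weight of an independent subset of $K$ is denoted by $\alpha(K)$. We work on a word RAM on which weights can be added and compared in constant time.

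The \emph{components of a vertex} $v$ are the vertex sets of the components of $G-N[v]$. They form the family $\K(v)$, and $C_v(u)$ is the one containing $u$. If $K\in\K(v)$, we call $v$ a \emph{witness} of $K$. A connected set $K$ has the witness $v$ if and only if $v\notin K\cup N(K)$ and $N(K)\subseteq N(v)$. Note that $N(u)\cap N(v)\subseteq N(C_v(u))$ for non-adjacent $u\neq v$.

A member $c$ of an independent triple $\{a,b,c\}$ \emph{separates} it if $C_c(a)\neq C_c(b)$. The triple is \emph{asteroidal} if no member separates it. We say that $c$ lies \emph{between} $a$ and $b$ if neither $a$ nor $b$ separates the triple. A vertex order $\tau$, written $\prec$, is an \emph{AT-free order} if no vertex lies between two earlier vertices. An \emph{interval} is a set of consecutive vertices of $\tau$.

\begin{lemma}\label{lem:basic}
Let $u$ and $v$ be distinct non-adjacent vertices of any graph.
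\begin{enumerate}
\item Let $K\in\K(u)$ and $v\notin K$. If $N(K)\subseteq N(v)$, then $K\in\K(v)$. Otherwise $K\subseteq C_v(u)$. In both cases $K$ lies in a single component of $v$.
\item If $N(C_v(u))\subseteq N(u)$, then $N(C_u(v))=N(C_v(u))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $N(K)\subseteq N(u)$, the vertex $v$ has no neighbour in $K$. If there is an $x\in N(K)\setminus N(v)$, then $K\cup\{x,u\}$ is connected and misses $N[v]$.

(ii) Let $D=C_v(u)$ and $K=C_u(v)$. Then $N(D)\subseteq N(u)\cap N(v)\subseteq N(K)$. The connected set $K$ misses $N(D)$ and contains $v\notin D$, so it has no vertex and no neighbour in $D$. Since $N(K)\subseteq N(u)\subseteq D\cup N(D)$, we get $N(K)\subseteq N(D)$. \qed
\end{proof}

A \emph{module} is a set $M$ such that every vertex outside $M$ is adjacent to all or to none of $M$. A graph with $n\geq4$ is \emph{prime} if it has no module with $1<|M|<n$. Prime graphs are connected and have no universal vertex. The \emph{modular decomposition} of $G$ is a rooted tree of modules with root $V$ and the single vertices as leaves. The children of a node partition it, and choosing one vertex from each child induces the \emph{quotient} of the node, which is complete, edgeless or prime. The tree and the prime quotients have total size $\Oh(n+m)$ and can be computed in linear time~\cite{MS}.

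\emph{Lexicographic Breadth First Search} (LBFS)~\cite{RTL} always visits a vertex whose set of visited neighbours, its \emph{label}, is lexicographically largest. Here, vertices visited earlier are more significant. Partition refinement implements LBFS in linear time~\cite{HMPV}. The next lemma is known, see~\cite{D}.

\begin{lemma}\label{lem:z}
The last vertex $z$ of an LBFS of a prime graph has exactly one component.
\end{lemma}
\begin{proof}
Let $x$ be the first visited vertex in the component of $z$ that is entered last. When $x$ is chosen, all its visited neighbours lie in $N(z)$. As $x$ has the largest label and $z$ the smallest, all unvisited vertices have the same label. They form a module containing $x$ and $z$, which must be $V$. Thus $x$ is the first vertex of the search, and there is no other component. \qed
\end{proof}

\section{AT-free Orders and Components}

In a prime AT-free graph the components of a vertex are almost linearly ordered by their neighbourhoods.

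\begin{lemma}\label{lem:three}
Let $G$ be prime and AT-free, and let $u\in V$.
\begin{enumerate}
\item Let $K_1,K_2,K_3\in\K(u)$ be distinct and $x_i\in K_i$. Then there are $i\neq j$ such that $x_j$ is a witness of $K_i$, and this implies $N(K_i)\subseteq N(K_j)$.
\item Let $S\subseteq V$. Among the components $B$ of $G-S$ with $N(B)=S$, at most one is a singleton and at most two are not.
\item At most two components of $u$ have the same neighbourhood, and $|\K(u)|\leq4\deg u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise Lemma~\ref{lem:basic}(i) gives $x_i\in C_{x_j}(u)$ for all $i\neq j$, and the triple is asteroidal. If $x_j$ is a witness of $K_i$, then $N(K_i)\subseteq N(x_j)\cap N(u)\subseteq N(K_j)$.

(ii) Two singletons would form a module. Suppose $B_1,B_2,B_3$ are not singletons. As $B_i$ is not a module, some $x_i\in B_i$ is non-adjacent to some $s_i\in S$. The other two components are joined through $s_i$, so $\{x_1,x_2,x_3\}$ is asteroidal.

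(iii) If $K\in\K(u)$ and $S=N(K)$, then the component of $G-S$ containing $u$ has neighbourhood $S$ as well. So the first claim follows from (ii). By (i) and Dilworth's theorem, the distinct neighbourhoods form at most two chains of non-empty subsets of $N(u)$. \qed
\end{proof}

Our basic operation is a \emph{sweep} (Algorithm~\ref{alg:sweep}). It is an LBFS that visits all tied vertices at once. We call the sets $Z_0,\dots,Z_k$ its \emph{slices}.

\begin{algorithm}[ht]
\KwIn{A vertex $t$ and sets $Y\subseteq N(t)$ and $U\subseteq V\setminus N[t]$}
$Z_0\leftarrow\{t\}\cup Y$; $S_1\leftarrow Z_0$; $j\leftarrow1$\;
\While{$U\not\subseteq S_j$}{
$Z_j\leftarrow$ all vertices of $U\setminus S_j$ with the lexicographically largest neighbourhood in $S_j$, where $S_j$ is ordered by time of insertion\;
$K_j\leftarrow S_j\setminus N(v)$ for any $v\in Z_j$\;
$S_{j+1}\leftarrow S_j\cup Z_j$; $j\leftarrow j+1$\;}
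\caption{Sweep$(t,Y,U)$}\label{alg:sweep}
\end{algorithm}

\begin{lemma}\label{lem:sweep}
In any graph, and for every $u\in U\setminus S_j$, the set $S_j\setminus N(u)$ is connected, contains $t$ and dominates $S_j$. The sets $K_j$ are pairwise distinct.
\end{lemma}
\begin{proof}
For $j=1$ the first claim holds because $S_1\subseteq N[t]$. Let $u\in U\setminus S_{j+1}$ and $y\in Z_j$. As $y$ has a lexicographically larger neighbourhood in $S_j$ than $u$, some $x\in S_j$ is adjacent to $y$ but not to $u$. This gives the induction step. Moreover, $x\notin K_j$, while $x$ lies in the set belonging to the slice of $u$. \qed
\end{proof}

Algorithm~\ref{alg:main} builds an order from right to left. It keeps an ordered partition $\mathcal P$ of the unnumbered vertices into \emph{classes}, and it \emph{records} sets for vertices. We call the iteration that numbers $t$ \emph{step $t$}.

\begin{algorithm}[ht]
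\KwIn{A prime AT-free graph $G$}
\KwOut{An order $\tau$ and the components of all vertices}
$z\leftarrow$ the last vertex of an LBFS; $\mathcal P\leftarrow(V\setminus\{z\})$\;
\For{$i\leftarrow n$ \KwTo $1$}{
\lIf{$i=n$}{$t\leftarrow z$}
\lElse{remove the last class $\{t\}$ from $\mathcal P$}
$\tau(i)\leftarrow t$\;
$U_t\leftarrow$ the unnumbered $u\notin N[t]$ such that no set recorded for $u$ contains $t$\;
\If{$U_t\neq\emptyset$}{
$Y_t\leftarrow$ the unnumbered neighbours of $t$\;
\lForEach{$K$ recorded for $t$ with $U_t\not\subseteq K$}{$Y_t\leftarrow Y_t\setminus S(K)$}\label{line:skip}
run Sweep$(t,Y_t,U_t)$, obtaining slices $Z_0,\dots,Z_k$\;
\For{$j\leftarrow1$ \KwTo $k$}{
record $K_j$ for every vertex of $Z_j$\;
$r(K_j)\leftarrow t$; $S(K_j)\leftarrow S_j$; $Z(K_j)\leftarrow Z_j$\;}
replace each class $P$ by the non-empty sets among $P\setminus U_t,\ P\cap Z_1,\dots,P\cap Z_k$, in this order\;}}
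\caption{Component order}\label{alg:main}
\end{algorithm}

We call $r(K)$ the \emph{root} of $K$. By construction it is the $\tau$-last vertex of $K$, and Lemma~\ref{lem:sweep} gives
\begin{equation}\label{eq:span}
K\subseteq S(K)\subseteq K\cup N(K).
\end{equation}
Line~\ref{line:skip} is not needed for correctness, but it is essential for the running time.

\begin{theorem}\label{thm:order}
Let $G$ be prime and AT-free. Then Algorithm~\ref{alg:main} is well defined and $\tau$ is an AT-free order. For every $v\neq z$ the following statements hold.
\begin{enumerate}
\item The sets recorded for $v$ are exactly its components. Each of them satisfies $v\in Z(K)$ and $v\prec r(K)$.
\item If $u\prec v$ is not adjacent to $v$, then $u$ is a witness of every $K\in\K(v)$ with $r(C_v(u))\prec r(K)$.
\item If $K\in\K(v)$, then every vertex of $U_v\setminus K$ is a witness of $K$.
\end{enumerate}
\end{theorem}
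\begin{proof}
We maintain three invariants for the vertices in $\mathcal P$.
\begin{description}
\item[(I1)] The sets recorded for $u$ are exactly the components of $u$ that contain a numbered vertex.
\item[(I2)] Vertices in the same class have the same recorded sets.
\item[(I3)] If $u$ and $v$ are non-adjacent and the class of $u$ precedes that of $v$, then $C_v(u)$ has been recorded for $v$. Every set recorded for $v$ before it is a component of $u$.
\end{description}
They hold initially. Assume that they hold before a given step.

\emph{The choice of $t$.} Suppose this is not the first step, and let $P$ be the last class. A vertex outside $P$ that is non-adjacent to some $v\in P$ lies in a component recorded for $v$, by (I1) or (I3). By (I2) it is non-adjacent to all of $P$. Hence $P$ is a module, and $P=\{t\}$ since $z\notin P$. We also see that all components of $t$ have been recorded. This gives (i) and (ii) for $v=t$.

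For (iii), let $K\in\K(t)$ and $u\in U_t\setminus K$. By (I1), the set $K$ contains a vertex numbered before $t$, whereas $C_u(t)$ does not. So $K\not\subseteq C_u(t)$, and Lemma~\ref{lem:basic}(i) shows $K\in\K(u)$.

\emph{The vertex $t$ does not lie between unnumbered vertices $a$ and $b$.} Otherwise $t$ separates the triple, as $G$ is AT-free. By Lemma~\ref{lem:z} we have $t\neq z$. Say $C_t(a)$ was recorded before $C_t(b)$. By (I3) it is a component of $b$, so $b$ separates the triple, a contradiction. This will show that $\tau$ is an AT-free order.

\emph{For $u\in U_t$ we have $C_u(t)\subseteq Z_0\cup U_t$.} All vertices of $C_u(t)$ other than $t$ are unnumbered. Consider a neighbour $y$ of $t$ that is removed in line~\ref{line:skip} because of $K$. By \eqref{eq:span} we have $y\in N(K)$, so by (iii) it is adjacent to all of $U_t\setminus K$. Choose $u'\in U_t\setminus K$. Then $y\in N(C_t(u'))$, and (iii) applied to $C_t(u')$ shows that $y$ is adjacent to all of $U_t\cap K$ as well. Hence $y\notin C_u(t)$.

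Now let $y\in C_u(t)\setminus N[t]$. The vertex $u$ does not separate $\{u,y,t\}$, and $t$ does not lie between $u$ and $y$. So $y$ separates the triple, and Lemma~\ref{lem:basic}(i) gives
\begin{equation}\label{eq:closer}
C_y(t)\subseteq C_u(t).
\end{equation}
Thus $C_y(t)$ has not been recorded for $y$, and $y\in U_t$.

\emph{For $u\in Z_j$ we have $K_j=C_u(t)$.} Lemma~\ref{lem:sweep} gives $K_j\subseteq C_u(t)$. If the inclusion is strict, then some $y\in C_u(t)\setminus S_j$ has a neighbour $x\in K_j$. We have just seen that $y\in U_t$. By Lemma~\ref{lem:sweep} and \eqref{eq:closer},
\[
S_j\setminus N(y)\subseteq S_j\cap C_y(t)\subseteq S_j\setminus N(u).
\]
The vertex $x$ lies in the last of these sets but not in the first. So $y$ has a strictly larger neighbourhood in $S_j$ than $u$, contrary to the choice of $Z_j$.

It follows that (I1) and (I2) are preserved. For (I3), suppose that the step puts non-adjacent vertices $u$ and $v$ of one class into different classes, with $u$ first. Then $v\in Z_j$ for some $j\geq1$. If $u\notin U_t$, then $u\in N(t)$ by (I2). Otherwise $u\in S_j$. In both cases
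\begin{equation}\label{eq:split}
u\in C_v(t)=K_j.
\end{equation}
All sets recorded earlier are common to $u$ and $v$, so (I3) is preserved. \qed
\end{proof}

\section{Computing the Components in Near-Linear Time}

In this section $G$ is prime and AT-free, and we use the notation of Algorithm~\ref{alg:main}. For distinct components $K,K'$ of a vertex $u\neq z$ we write $K\lhd K'$ if $r(K')$ is a witness of $K$. In that case $r(K')$ has at least two components, so $r(K')\neq z$. By Lemma~\ref{lem:three}(i) and Theorem~\ref{thm:order}(i), the relation $K\lhd K'$ implies $N(K)\subseteq N(K')$ and $r(K')\prec r(K)$. Furthermore, \emph{among any three components of $u$ there are two with $K\lhd K'$}.

\begin{lemma}\label{lem:charge}
Let $u\neq z$.
\begin{enumerate}
\item Every vertex lies in $S(K)$ for at most two components $K$ of $u$.
\item Among any five components of $u$ there are $K\lhd K'$ such that $U_{r(K')}$ is disjoint from $K$ and contained in $Z(K)$.
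\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose $y\in S(K)$ for three components. By \eqref{eq:span}, it lies in the neighbourhood of each of them. Choose $K\lhd K'$ among the three and let $t=r(K')$. Then $K\in\K(t)$, $y\in N(t)$ and $u\in U_t\setminus K$. So line~\ref{line:skip} excludes $y$ from $Y_t$, and $y\notin S(K')$, a contradiction.

(ii) By Lemma~\ref{lem:three}(iii), three of the five have distinct neighbourhoods. Choose $K\lhd K'$ among these, and let $t=r(K')$ and $D=C_t(u)$. Suppose there is a $u'\in U_t\cap K$. By Theorem~\ref{thm:order}(iii) it is a witness of $D$, so
\[
N(D)\subseteq N(u')\cap N(t)\subseteq N(K)\subseteq N(u).
\]
Lemma~\ref{lem:basic}(ii) now gives $N(K')=N(D)\subseteq N(K)\subseteq N(K')$, a contradiction. Hence $U_t\cap K=\emptyset$, and $U_t\subseteq Z(K)$ by Theorem~\ref{thm:order}(iii) and (i). \qed
\end{proof}

\begin{theorem}\label{thm:intervals}
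For every vertex $u$, the set $V\setminus N[u]$ can be partitioned into $\Oh(\deg u)$ intervals of $\tau$, each of which lies in one component of $u$.
\end{theorem}
\begin{proof}
A \emph{break} is a pair $y\prec y'$ of consecutive vertices in different components of $u$. It suffices to show that there are $\Oh(\deg u)$ breaks. We may assume $u\neq z$.

The classes that contain $u$ during the algorithm are nested intervals of $\tau$, starting with $V\setminus\{z\}$ and ending with $\{u\}$. By (I2), the class of $u$ can be split in step $t$ only if $t\in N(u)$ or $u\in U_t$. There are at most $\deg u+|\K(u)|\leq5\deg u$ such steps. So only $\Oh(\deg u)$ breaks have exactly one vertex in one of these intervals.

For any other break, $y$ and $y'$ leave the class of $u$ in the same step $t$, and to the same side. If both preceded $u$, they would both lie in $C_u(t)$ by \eqref{eq:split}. Hence $u\prec y\prec y'$, and $y\in Z_i$ and $y'\in Z_j$ with $1\leq i\leq j$. By \eqref{eq:split}, the component $D=K_i$ of $y$ contains both $u$ and $t$. We show that $y'$ is the first vertex of $K'=C_u(y')$, or that $C_u(y)=\{y\}$. This bounds the number of remaining breaks by $2|\K(u)|$.

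As $y'\notin S_i$, we have $y'\notin D$, so $K'\in\K(y)$ by Lemma~\ref{lem:basic}(i). The set $K'$ was not recorded for $y$ before step $t$, since it would then have been recorded for its own member $y'$. Therefore $r(K')\prec t=r(D)$.

Suppose that some $x\in K'$ precedes $y'$, and hence $y$. By Theorem~\ref{thm:order}(ii), $x$ is a witness of $D$. Since $x$ and $y$ lie in different components of $u$, we get $N(D)\subseteq N(x)\cap N(y)\subseteq N(u)$. Applying Lemma~\ref{lem:basic}(ii) to $u,x$ and to $u,y$ shows that $D$, $K'$ and $C_u(y)$ all have the same neighbourhood. The first two are not singletons, so $C_u(y)=\{y\}$ by Lemma~\ref{lem:three}(ii). \qed
\end{proof}

For $K\in\K(u)$, the set $S(K)$ arises from $K$ by adding neighbours of $u$, and each neighbour is added for at most two components. Consequently,
\begin{equation}\label{eq:few}
\text{the sets } S(K),\ K\in\K(u),\text{ consist of }\Oh(\deg u)\text{ intervals in total.}
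\end{equation}
The sweeps are small as well. We have $\sum_t|U_t|=\sum_{u\neq z}|\K(u)|\leq8m$ and $\sum_t|Y_t|\leq2m$. Call an edge a \emph{cross edge} of a sweep if it joins two different slices. If $yu$ is a cross edge in step $t$, with $y$ in the earlier slice, then $y\in S(C_u(t))$. By Lemma~\ref{lem:charge}(i), all sweeps together have at most $4m$ cross edges.

\begin{theorem}\label{thm:time}
Algorithm~\ref{alg:main} can be implemented in $\Oh(m\log n)$ time, including the output of all slices, all cross edges and the intervals of Theorem~\ref{thm:intervals}. Afterwards, $C_u(v)$ can be identified in $\Oh(\log n)$ time for any non-adjacent $u$ and $v$.
\end{theorem}
\begin{proof}
\emph{Storing the recorded sets.} We keep $\mathcal P$ in an array in which each class occupies the positions that it will have in $\tau$. Splitting the classes in step $t$ takes $\Oh(|U_t|)$ time by partition refinement. After this step, every $S_j\setminus\{t\}$ is a union of classes. This is clear for the slices $Z_1,\dots,Z_k$. For $Y_t$ it follows by induction, because (I1) and (I2) imply that the unnumbered neighbours of $t$ form a union of classes. Therefore the set of positions occupied by $S_j$ never changes again.

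We insert the positions of $Z_0,Z_1,\dots$ one by one into a linked list of maximal intervals. With pointers at the ends of the intervals, an insertion takes constant time. Each $u\in Z_j$ receives a copy of the list for $S_j$, labelled with $K_j$. By \eqref{eq:few} this takes $\Oh(m)$ time in total. Cutting these intervals at the final positions of $N(u)$ and sorting them gives the required output, and queries are answered by binary search.

\emph{Finding $U_t$ and $Y_t$.} Every unnumbered vertex counts how many of its intervals contain the current position $i$. The counters change only at the ends of intervals, which we store in buckets by position. We keep a list of the unnumbered vertices with counter zero. By \eqref{eq:span}, $U_t$ is this list without $N(t)$, so it is found in $\Oh(|U_t|+\deg t)$ time.

Next we sort the ends of the intervals of $t$ together with the positions of $U_t\cup N(t)$. By Lemma~\ref{lem:charge}(i), each position lies in at most two of these intervals. One scan therefore determines $|U_t\cap K|$ for all $K\in\K(t)$, and then $Y_t$. This takes $\Oh((|U_t|+\deg t)\log n)$ time.

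\emph{Running the sweeps.} Once its cross edges are known, partition refinement runs a sweep in time linear in the number of its vertices and cross edges. It suffices to know the cross edges from a slice to later slices at the moment when that slice is chosen. We show how to list them. The \emph{level} of step $t$ is $\lfloor\log_2|U_t|\rfloor$.

For $j\geq1$, call $Z_j$ \emph{small} if $|Z_j|\leq|U_t|/2$. For a small slice we scan the adjacency lists of its vertices. For the at most one other slice we instead scan the lists of $U_t\setminus S_{j+1}$, whose vertices all belong to small slices. Suppose $u$ is in a small slice in five steps of the same level. By Lemma~\ref{lem:charge}(ii), two of the corresponding components satisfy $|U_{r(K')}|\leq|Z(K)|\leq|U_{r(K)}|/2$, which is impossible within one level. So every adjacency list is scanned $\Oh(\log n)$ times.

For the cross edges at $Z_0$ we use \emph{tables}. The table of a set $U^*$ stores $N(y)\cap U^*$ for every $y$ for which this set is non-empty. It is built by scanning the adjacency lists of $U^*$. Suppose some $K\in\K(t)$ is disjoint from $U_t$, and step $r(K)$ has the same level as step $t$ and built a table. Then we reuse that table, which is possible since $U_t\subseteq Z(K)\subseteq U_{r(K)}$. Otherwise we build the table of $U_t$. For each $y\in Y_t$ we locate its list by binary search among the tables in which $y$ occurs, and extract the members of $U_t$.

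By Lemma~\ref{lem:charge}(ii), a vertex belongs to at most four sets $U^*$ per level for which a table is built. So all tables have total size $\Oh(m\log n)$. Now fix the table of $U^*$ and a vertex $y$, and consider the steps $t$ that use this table and have $y\in Y_t$. Each of them has $U_t\subseteq U^*$ and $|U_t|>|U^*|/2$. As $y\in S(C_u(t))$ for all $u\in U_t$, Lemma~\ref{lem:charge}(i) shows that each $u\in U^*$ lies in at most two of these sets $U_t$. Hence there are at most three such steps, and every table entry is read at most three times. \qed
\end{proof}

\begin{remark}
In particular, we can list all \emph{extremities} of a prime AT-free graph, i.e., the vertices with exactly one component, in $\Oh(m\log n)$ time. In general graphs this task is as hard as triangle detection~\cite{KS,NTV}. A remark in~\cite{D} quotes this lower bound also for AT-free graphs. By Theorem~\ref{thm:time}, it cannot hold for prime graphs that are promised to be AT-free, unless triangles can be detected in $\Oh(n^2\log n)$ time.
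\end{remark}

\section{Independent Sets in AT-free Graphs}

Let $G$ still be prime and AT-free. We compute $\alpha(K)$ for every recorded set $K$. As in~\cite{BKKM}, an optimal solution for $K$ consists of a vertex $y$ and optimal solutions for some components of $y$. We cannot afford to evaluate all pairs $(K,y)$. Instead, we show that two values per vertex suffice for a whole sweep.

Fix a step $t$ with slices $Z_0,\dots,Z_k$ and recorded sets $K_1,\dots,K_k$, and choose $v_j\in Z_j$ for $j\geq1$. For $y\in Z_p$ let
\[
J(y)=\{j: y\in K_j\}=\{j>p: yv_j\notin E\}.
\]
For $j\in J(y)$ we have $K_j=C_{v_j}(y)$. Lemma~\ref{lem:basic}(i) gives the following fact for $K\in\K(y)$ and $j\in J(y)$:
\begin{equation}\label{eq:inside}
K\subseteq K_j\quad\Longleftrightarrow\quad v_j\notin K\ \text{ and }\ K\cap S_j\neq\emptyset.
\end{equation}
In particular, if $K\subseteq K_j$, then $K\subseteq K_{j'}$ for all larger $j'\in J(y)$. For $J(y)\neq\emptyset$ we define
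\begin{align*}
a(y)&=\min J(y), & L(y)&=C_y(v_{a(y)}),\\
b(y)&=\min\{j\in J(y):L(y)\subseteq K_j\}, & f(y)&=w(y)+\sum_{K\in\K(y),\,K\subseteq K_{a(y)}}\alpha(K),
\end{align*}
where $\min\emptyset=\infty$. Finally, let $g_j(y)=f(y)$ for $j<b(y)$ and $g_j(y)=f(y)+\alpha(L(y))$ for $j\geq b(y)$.

\begin{lemma}\label{lem:dp}
For every $j\geq1$ we have $\alpha(K_j)=\max_{y\in K_j}g_j(y)$.
\end{lemma}
\begin{proof}
Let $y\in K_j$. The components of $y$ counted in $g_j(y)$ are distinct, as $L(y)\not\subseteq K_{a(y)}$. By \eqref{eq:inside} they all lie in $K_j$. Thus $g_j(y)\leq\alpha(K_j)$.

Conversely, let $I\neq\emptyset$ be an optimal independent subset of $K_j$, and let $Z_p$ be the last slice that meets $I$. Choose $y\in I\cap Z_p$ with $|C_y(v_j)|$ minimum. Let $y'\in I\setminus\{y\}$ and $K=C_y(y')$. We claim that $v_j\notin K$.

If $y'$ lies in an earlier slice, then $K=K_p\subseteq S_p$, and the claim holds. Let $y'\in Z_p$ and suppose $v_j\in K$. Then $y$ does not separate $\{y,y',v_j\}$. Neither does $v_j$, since $y,y'\in K_j$. So $y'$ separates the triple, and Lemma~\ref{lem:basic}(i) gives $C_{y'}(v_j)\subseteq C_y(v_j)\setminus\{y'\}$. This contradicts the choice of $y$.

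We have $y'\in S_{p+1}\subseteq S_{a(y)}\subseteq S_j$. If $K\neq L(y)$, then $K\subseteq K_{a(y)}$ by \eqref{eq:inside}. If $K=L(y)$, then the claim and \eqref{eq:inside} give $b(y)\leq j$. So every vertex of $I\setminus\{y\}$ lies in a component counted in $g_j(y)$, and $w(I)\leq g_j(y)$. \qed
\end{proof}

\begin{theorem}\label{thm:mwis}
A maximum weight independent set of an AT-free graph can be found deterministically in $\Oh(n+m\log n)$ time.
\end{theorem}
\begin{proof}
We process the modular decomposition from the leaves to the root, giving each vertex of a quotient the optimal value of its module as its weight. Complete and edgeless quotients require a maximum and a sum, respectively. Prime quotients are induced subgraphs and thus AT-free. It therefore suffices to solve the prime case in $\Oh(m\log n)$ time. We begin by running Algorithm~\ref{alg:main}.

\emph{Constant time tests.} We store the edges, and the slice index of every vertex in every sweep, in a static dictionary. For $\Oh(m)$ keys, such a dictionary with constant query time can be built deterministically in $\Oh(m\log n)$ time~\cite{HMP}. For a recorded set $K$ we can then test $x\in Z(K)$ and $x\in S(K)$ in constant time. We can also test $x\in K$, as $K=S(K)\setminus N(v)$ for any $v\in Z(K)$.

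\emph{Chains.} For each $y\neq z$ we partition $\K(y)$ into three lists $A,B,C$ in which consecutive members are related by $\lhd$. We use Felsner's on-line rule~\cite{F}. The components are inserted by decreasing root, and we maintain that the last members of $B$ and $C$ are unrelated if both exist. Say that a list \emph{accepts} $K$ if it is empty or its last member $K^*$ satisfies $K^*\lhd K$. If $A$ accepts $K$, we append $K$ to it. Otherwise $B$ or $C$ accepts $K$, since any three components contain a related pair. Say $B$ does. We append $K$ to $B$ and exchange the names of $A$ and $C$, which preserves the invariant.

The neighbourhoods of the components increase along each list. On each list we keep a balanced tree for range sums of the values $\alpha(K)$ computed so far. Whenever a value $\alpha(K)$ is found, it is entered for all vertices of $Z(K)$. This takes $\Oh(m\log n)$ time overall.

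\emph{Order of evaluation.} We treat the steps $t$ in increasing $\tau$-order and, within a step, the indices $j$ in increasing order. If $K\in\K(y)$ and $K\subseteq K_j$, then either $r(K)\prec t$, or $K=C_y(t)$ belongs to the slice of $y$, which precedes $Z_j$. So $\alpha(K)$ is known when it is needed for $K_j$.

\emph{The values of a vertex.} For $y=z$ we have $f(y)=w(y)$ and $b(y)=\infty$. Let $y\neq z$. The cross edges at $y$ give $J(y)$ as a sorted list of integer ranges, and hence $a=a(y)$. We obtain $L(y)$ from Theorem~\ref{thm:time}. For $j\in J(y)$, the condition $L(y)\subseteq K_j$ is monotone in $j$. It is equivalent to $v_j\notin L(y)$ and $r(L(y))\in K_j$. A binary search over the ranges, followed by one inside a range, thus finds $b(y)$.

By Lemma~\ref{lem:basic}(i), a component $K\neq L(y)$ of $y$ lies in $K_a$ if and only if $N(K)\not\subseteq N(v_a)$, that is, if and only if $v_a\notin Z(K)$. Disregarding $L(y)$, these components form a final segment of each of the three lists. So three binary searches and at most six range sums yield $f(y)$ when index $a$ is reached. Apart from reading its cross edges, we spend $\Oh(\log n)$ time on each vertex of the sweep.

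\emph{The maxima.} At index $j$ we hold all vertices $y$ with $a(y)\leq j$ in a balanced search tree with keys $g_j(y)$. Each vertex is inserted once and changes its key at most once. The tree contains all of $K_j$, and its other vertices lie in $S_j\cap N(v_j)$. We remove the latter temporarily, read off $\alpha(K_j)$ by Lemma~\ref{lem:dp}, and put them back. Each removal is charged to a cross edge at $v_j$. The sweeps have $\Oh(m)$ vertices and cross edges in total, so all values are found in $\Oh(m\log n)$ time.

Finally,
\[
\alpha(V)=\max\Bigl\{w(z),\ \max_{u\neq z}\Bigl(w(u)+\sum_{K\in\K(u)}\alpha(K)\Bigr)\Bigr\}.
\]
To recover a solution, we store a maximising vertex $y$ for each $K_j$. We output $y$ and recurse into all components of $y$ that lie in $K_j$. This costs $\Oh(\deg y)$ per vertex of the solution. \qed
\end{proof}

\section{Recognising Sparse AT-free Graphs}

An algorithm is \emph{robust} if on every input it either solves the problem or correctly reports that the input is not in the class~\cite{S}. Theorem~\ref{thm:mwis} is unlikely to have a robust version of the same speed. The complement of a triangle-free graph is AT-free. Hence a graph has a triangle if and only if a robust algorithm, run on its complement with unit weights, rejects or returns at least three vertices.

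On sparse graphs, however, the output of Algorithm~\ref{alg:main} can be verified in subquadratic time. We use that, for every $\varepsilon>0$, the number of triangles through each vertex of a graph with $M$ edges can be computed in $\Oh(M^{2\omega/(\omega+1)+\varepsilon})$ time~\cite{AYZ,L}. Note that $2\omega/(\omega+1)<1.408$. Binary labels for components and the counting of triples also appear in the algorithms for dense graphs in~\cite{NTV}.

\begin{theorem}\label{thm:rec}
AT-free graphs can be recognised deterministically in $\Oh(n+m^{1.41})$ time. Consequently, the maximum weight independent set problem on AT-free graphs has a robust algorithm with this running time.
\end{theorem}
\begin{proof}
If a module contains exactly two members of an independent triple, then each of these two separates it. So the members of an asteroidal triple lie in three different children of the lowest node of the modular decomposition that contains them all. The three paths cannot leave this module, and they project to paths showing that its quotient has an asteroidal triple. We may therefore assume that $G$ is prime.

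\emph{Verifying the components.} We run the implementation of Theorem~\ref{thm:time}. We reject if it exceeds its time bound, if an instruction cannot be executed, or if it uses a table whose set does not contain $U_t$. None of this happens for AT-free graphs. If the run completes, each sweep has been executed as in Algorithm~\ref{alg:sweep} on some sets of unnumbered vertices. By Lemma~\ref{lem:sweep}, every recorded set is connected and belongs to a unique step and slice.

From the slices and the final order we recompute the intervals of all recorded sets. We reject if this exceeds $\Oh(m\log n)$ time, or if the sets recorded for some $u\neq z$ do not partition $V\setminus N[u]$.

It remains to check that no edge joins two sets recorded for the same vertex. We build a tripartite graph $H$. Its first two parts are copies of the family of dyadic intervals of $\{1,\dots,n\}$. Two intervals from different copies are adjacent if some edge of $G$ has one end in each. For every $u\neq z$, we number the sets recorded for $u$ in binary and split each of their intervals into $\Oh(\log n)$ dyadic pieces. For each bit position $\ell$ we add a vertex $(u,\ell)$. It is joined to the first copies of the pieces whose number has bit $\ell$ equal to $0$, and to the second copies of the other pieces. The graph $H$ has $\Oh(m\log^3n)$ edges, and it has a triangle if and only if the check fails. If the check succeeds, we know the true components of all vertices.

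\emph{Counting triples.} For an independent triple $T$, let $\mu(T)$ be the number of members that separate it, and let $M_i=\sum_T\binom{\mu(T)}{i}$. By inclusion--exclusion, the number of asteroidal triples is $M_0-M_1+M_2-M_3$. If $G$ has $\Delta$ triangles, then
\begin{align*}
M_0&=\binom n3-m(n-2)+\sum_u\binom{\deg u}{2}-\Delta,\\
M_1&=\sum_{u\neq z}\Bigl(\binom{n-1-\deg u}{2}-\sum_{K\in\K(u)}\binom{|K|}{2}\Bigr).
\end{align*}
By Lemma~\ref{lem:basic}(i), two members $a,b$ both separate $\{a,b,c\}$ if and only if $C_a(c)=C_b(c)$. The vertex $z$ separates no triple. Hence
\[
M_2=\sum_K|K|\Bigl(\binom{|Z(K)|}{2}-e(K)\Bigr),
\]
where $K$ ranges over the recorded sets and $e(K)$ counts the edges inside $Z(K)$. To find all $e(K)$, we add to $G$ a vertex with neighbourhood $Z(K)$ for each $K$ and count the triangles through it.

Instead of $M_3$ we compute the number $M_3'$ of pairs $(x,\{a,b\})$ such that $\{x\}$ is a recorded set and $a,b\in Z(\{x\})$ lie in different components of $x$. This takes one component query for each member of each $Z(\{x\})$. Every such pair gives a triple with $\mu=3$. No triple arises twice, as it would then contain two vertices with equal neighbourhoods. So $M_3'\leq M_3$.

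Conversely, let $\mu(\{a,b,c\})=3$, and put $K_c=C_a(c)=C_b(c)$, with $K_a$ and $K_b$ defined symmetrically. Then $N(K_c)\subseteq N(a)\cap N(b)\subseteq N(K_a)$. By symmetry, all three sets have the same neighbourhood. If $G$ is AT-free, one of them is a singleton by Lemma~\ref{lem:three}(ii), and thus $M_3'=M_3$. It follows that $G$ is AT-free if and only if $M_0-M_1+M_2-M_3'=0$. The triangle computations dominate the running time. \qed
\end{proof}

\section{Conclusion}

We have shown that the maximum weight independent set problem on AT-free graphs can be solved within a logarithmic factor of linear time. The same then holds for minimum weight vertex cover. The situation now resembles that of cocomparability graphs: a vertex order can be found and used for optimisation in near-linear time, while verifying it involves triangle detection.

It is natural to ask whether the logarithmic factor can be removed. Several of our steps use sorting or the repeated halving of sets, so this seems to need further ideas. For recognition, the reduction from triangle detection~\cite{KS} only gives a conditional lower bound of $m^{\omega/2-o(1)}$, and we do not know whether it can be matched for all densities.

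Finally, Theorems~\ref{thm:intervals} and~\ref{thm:time} are not specific to independent sets. Other algorithms for AT-free graphs also recurse on the components of non-neighbourhoods, and it would be interesting to see which of them can be accelerated by the same order.

\end{document}
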